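# Pan's complete intersection theorem by partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan proved that the stable maps of degree $m$ through $m$ general points of a low degree complete intersection, with fixed general moduli of the marked points, form a smooth complete intersection. We give a short proof by writing down the equations. They are the partial fraction coefficients of $F\bigl(v+\sum a_ip_i/(z-t_i)\bigr)$, with powers of the $a_i$ removed. The proof uses only textbook results, and it works whenever the moduli space has positive dimension.

## 1. The theorem

We work over $\mathbb C$. Let $V=\mathbb C^{n+1}$, and let $X\subset\mathbb P(V)=\mathbb P^n$ be a smooth complete intersection defined by forms $F_1,\dots,F_c$ of degrees $d_1,\dots,d_c\ge2$. Fix $m\ge3$ and put
$$r=\dim X=n-c,\qquad \delta=\sum_{k=1}^c(d_k-1),\qquad e=r-m(\delta-1).$$
We assume $\delta\ge2$, which means that $X$ is not a quadric.

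Let $M_{p,t}(X)$ be the fibre over $(p,t)=(p_1,\dots,p_m,t)$ of the product of the evaluation and forgetful maps
$$\overline{\mathcal M}_{0,m}(X,m)\longrightarrow X^m\times\overline{\mathcal M}_{0,m}.$$
This is the space called $\mathcal F_t$ in [P1]. Let $\Lambda\subset V$ be the subspace spanned by $p_1,\dots,p_m$.

**Theorem.** *Suppose that $e\ge1$ and that $(p,t)$ is general.*

1. *The image of every map in $M_{p,t}(X)$ spans an $m$-plane. Taking this span defines a morphism $\Phi:M_{p,t}(X)\to\mathbb P(V/\Lambda)=\mathbb P^{n-m}$.*
2. *The complete linear system of $\Phi^*\mathcal O(1)$ embeds $M_{p,t}(X)$ in $\mathbb P^{n-m(c-1)}$ as a smooth connected complete intersection of dimension $e$. For each $k=1,\dots,c$ there is one equation of degree $d_k$, and there are $m$ equations of each degree $2,\dots,d_k-1$.*

### Previous work

This is the main theorem of Pan [P1, Theorem 1.3], who assumes $n+m(c-\sum d_k)-c\ge2$, that is, $e\ge m+2$. His is the only earlier proof I know. The analogue for conics is in [P2].

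Pan builds on de Jong and Starr's theory of minimal pointed curves [dJS]. After classifying the degenerate maps, he proceeds in four stages.

- He separates points by a uniqueness theorem for rational normal curves with prescribed tangents and a case analysis of their degenerations.
- He computes the classes of the boundary divisors using test curves and the Lefschetz hyperplane theorem.
- He separates tangent vectors using normal bundles of rational normal curves.
- Starting from the locus of $m$ concurrent lines, he applies $m$ times a criterion from [P2] that lifts the complete intersection property from a divisor.

### What is new

We replace all four stages by one partial fraction expansion, which gives the embedding and its equations at once. We also weaken the hypothesis from $e\ge m+2$ to $e\ge1$, which is sharp. No result of [P1], [P2] or [dJS] is assumed.

Several ingredients have precedents. The degree bound in Lemma 3, the comb shape of the degenerate maps, and the use of a linear section to control $\Phi$ come from [dJS, §§5–6] and [P1, §3]. We prove what we need of them. Comparing stable maps with tuples of polynomials is a standard device [G], and functions with one simple pole at a marking serve as coordinates in [Po]. Our equations are close to the divided Taylor coefficients that Lian [L, §2.2] uses to count curves on hypersurfaces when the expected dimension is zero.

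## 2. Standard facts

Besides Bertini's theorem and generic smoothness, we use the following. In (S1) and (S2), $X\subset\mathbb P^n$ may be any smooth projective variety.

**(S1)** There is a dense open subset of $X$ such that every $g:\mathbb P^1\to X$ of degree at most $m$ meeting it is *free*, meaning that $g^*T_X$ is globally generated [K, II.3.10–3.11].

**(S2)** The open locus of maps $f:C\to X$ in $\overline{\mathcal M}_{0,k}(X,b)$ with $H^1(C,f^*T_X)=0$ is smooth of dimension $\deg f^*T_X+\dim X+k-3$. It contains every map whose nonconstant components are free. The maps without automorphisms form an open substack that is a scheme. See [FP, §5], where convexity enters only through this vanishing.

**(S3)** An injective morphism between smooth complex varieties of the same pure dimension is an open immersion. This is a form of Zariski's main theorem.

**(S4)** A complete intersection $Z\subset\mathbb P^N$ of positive dimension is connected. If its equations all have degree at least $2$, then $H^0(\mathbb P^N,\mathcal O(1))\to H^0(Z,\mathcal O(1))$ is an isomorphism [H, Ex. III.5.5].

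For our $X$, adjunction gives $\omega_X^{-1}=\mathcal O(r+1-\delta)$. Let $M^\circ_{p,t}(X)\subset M_{p,t}(X)$ be the open set of maps with $H^1(C,f^*T_X)=0$ and no automorphisms. By (S2) and generic smoothness, for general $(p,t)$,
$$M^\circ_{p,t}(X)\text{ is empty or smooth of pure dimension }\ m(r+1-\delta)+r-mr=e.\tag{1}$$

The same count with $\delta=0$ applies to $M^\circ_{p,t}(\mathbb P^n)$ and gives dimension $n+m$. There it holds for general $t$ and *every* linearly independent $p$, because $\mathrm{PGL}(V)$ is transitive on such tuples.

## 3. The family and its equations

Choose linearly independent vectors $p_1,\dots,p_m$ on the cone over $X$. We use the same letters for the corresponding points of $X$. Represent $t$ by distinct numbers $t_1,\dots,t_m\in\mathbb C\subset\mathbb P^1$. Let $A=V\oplus\mathbb C^m$, with coordinates $(v,a)$, and let $z$ be the coordinate on $\mathbb P^1$. Put
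$$\phi=v+\sum_{i=1}^m y_i\,p_i,\qquad y_i=\frac{a_i}{z-t_i}.$$

Let $\mathcal C$ be the blow-up of $A\times\mathbb P^1$ along the $m$ disjoint loci $\{a_i=0,\ z=t_i\}$. Near the $i$-th locus it has the two charts
$$a_i=(z-t_i)\,y_i\qquad\text{and}\qquad z=t_i+a_iu_i,\quad\text{where }u_i=1/y_i.$$
Thus $\mathcal C\to A$ is a flat family of nodal curves of genus $0$, with disjoint sections $x_i=\{u_i=0\}$. The only pole of $y_i$ is a simple pole along $x_i$. So $\phi$ is a section of $V\otimes\mathcal O(\sum x_i)$, with leading coefficient $p_i$ along $x_i$.

The fibre over $(v,a)$ consists of the $z$-line, called the *handle*, and one *tooth* attached at $t_j$ for each $j$ with $a_j=0$. On these components
$$\phi|_{\text{handle}}=\phi(z)=v+\sum_{a_i\ne0}\frac{a_ip_i}{z-t_i},\qquad\quad \phi|_{j\text{-th tooth}}=\phi(t_j)+y_jp_j.\tag{2}$$
Let $U\subset\mathbb P(A)=\mathbb P^{n+m}$ be the set of $[v:a]$ such that $\phi$ has no zero on the fibre. It is open because $\mathcal C\to A$ is proper. By (2), a point lies in $U$ exactly when $\phi$ has no zero on the handle and $\phi(t_j)\notin\mathbb Cp_j$ whenever $a_j=0$.

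For a morphism $g:\mathbb P^1\to\mathbb P^n$, put
$$I(g)=\{i: g(t_i)=p_i\}.$$
Call $g$ *tight* if $\deg g=|I(g)|$. The *comb* of a tight map $g$ is built as follows. For $i\in I(g)$, put the $i$-th marking at $t_i$. For $j\notin I(g)$, attach at $t_j$ the line from $g(t_j)$ to $p_j$, and put the $j$-th marking at $p_j$. The handle has $m\ge3$ special points and the teeth are embedded, so the comb is a stable map of degree $m$ without automorphisms.

**Lemma 1.** *For general $t$, the section $\phi$ defines an open immersion $\iota:U\to M_{p,t}(\mathbb P^n)$. Its image is the set of combs of tight maps.*

*Proof.* Over a point of $U$, the map $g$ on the handle has degree $|\{i:a_i\neq0\}|$, and $I(g)=\{i:a_i\ne0\}$. So $g$ is tight, and by (2) the fibre is its comb. The family therefore gives a morphism from the preimage of $U$ in $A\setminus\{0\}$ to $M^\circ_{p,t}(\mathbb P^n)$. This morphism is invariant under scaling, so it descends to $U$.

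Conversely, let $g$ be tight. Then $g^*\mathcal O(1)\cong\mathcal O(\sum_{i\in I(g)}t_i)$. So $g$ is given, uniquely up to a scalar, by a $V$-valued rational function with no zeros whose poles are simple and lie exactly at the $t_i$ with $i\in I(g)$. Its residue at $t_i$ is a multiple of $p_i$. By partial fractions, it equals $\phi(z)$ for a unique $[v:a]$, and this point lies in $U$.

Hence $\iota$ is injective with the stated image. Both $U$ and $M^\circ_{p,t}(\mathbb P^n)$ are smooth of pure dimension $n+m$, so (S3) applies. ∎

Now let $F$ be one of the $F_k$, of degree $d$. For each $i$, take the Taylor expansion at the origin of $A$:
$$F\Bigl(p_i+v+\sum_{j\ne i}\frac{a_jp_j}{t_i-t_j+a_i}\Bigr)=\sum_{l\ge1}G^F_{i,l}(v,a),$$
where $G^F_{i,l}$ is a form of degree $l$. There is no constant term because $F(p_i)=0$. Define the closed subscheme $Z\subset\mathbb P^{n+m}$ by the $c+m\delta$ equations
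$$F_k(v)=0,\qquad G^{F_k}_{i,l}(v,a)=0\qquad(1\le k\le c,\ \ 1\le i\le m,\ \ 1\le l<d_k).\tag{3}$$

**Lemma 2.** *A morphism of schemes $S\to A$ satisfies (3) if and only if every $F_k(\phi)$ vanishes on $\mathcal C_S=\mathcal C\times_AS$. In particular, $\iota^{-1}(M_{p,t}(X))=Z\cap U$ as schemes.*

*Proof.* Near $x_i$, use the fibre coordinate $u=u_i$. Since $z=t_i+a_iu$, we have
$$u\phi=p_i+uv+\sum_{j\ne i}\frac{ua_j\,p_j}{t_i-t_j+ua_i},\qquad\text{so}\qquad F(\phi)=\sum_{l\ge1}G^F_{i,l}(v,a)\,u^{l-d}.$$
Thus the $G^F_{i,l}$ with $l<d$ vanish on $S$ exactly when $F(\phi)$ has no poles on $\mathcal C_S$. In that case $F(\phi)$ is a regular function on a flat proper family of connected reduced curves, so it is pulled back from $S$. It then equals its value along $z=\infty$, which is $F(v)$. This proves the first assertion.

The second follows because $M_{p,t}(X)\subset M_{p,t}(\mathbb P^n)$ is the closed substack of families that factor through $X$. ∎

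## 4. The equations define the moduli space

In this section we drop the hypothesis on $e$. We assume only $r\ge1$, $\delta\ge2$ and $3\le m\le n+1$. Since $X$ is irreducible and lies in no hyperplane, $m$ general points of $X$ are linearly independent.

**Lemma 3.** *For general $p$, a morphism $g:\mathbb P^1\to X$ of degree $b\ge1$ passes through at most $b$ of the points $p_i$. In particular, no line in $X$ contains two of them.*

*Proof.* Suppose that $g$ passes through $b+1$ of the points. Then $b<m$, and $g$ is free by (S1). By (S2), the free maps in $\overline{\mathcal M}_{0,b+1}(X,b)$ form a family of dimension
$$b(r+1-\delta)+r+b-2\le(b+1)r-2.$$
This family cannot dominate $X^{b+1}$, which contradicts the generality of $p$. ∎

We use the lemma in the following form.

> **(∗)** Let $g:\mathbb P^1\to X$ be a morphism other than the constant maps $p_1,\dots,p_m$. If $I\subset I(g)$ and $\deg g\le|I|$, then $I=I(g)$ and $g$ is tight.

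Indeed, $|I|\le|I(g)|\le\deg g\le|I|$.

**Proposition 4.** *For general $(p,t)$, we have $Z\subset U$, and $\iota$ restricts to an isomorphism $Z\cong M_{p,t}(X)$. This scheme is empty or smooth of pure dimension $e$.*

*Proof.* **Step 1: $Z\subset U$.** Let $[v:a]\in Z$ and put $I=\{i:a_i\ne0\}$. The function $\phi(z)$ is not identically zero, so by Lemma 2 it defines a morphism $g:\mathbb P^1\to X$. We have $I\subset I(g)$ and $\deg g=|I|-s$, where $s$ is the number of zeros of $\phi$ on the handle, counted with multiplicity.

Suppose that $g$ is constant with value $p_i$. Then $I\subset\{i\}$ and $s\le1$. Since $m\ge3$, there is some $j\ne i$ for which $\phi(t_j)$ is a nonzero multiple of $p_i$. By Lemma 2 and (2), applied to the $j$-th tooth, $X$ contains the line through $p_i$ and $p_j$. This contradicts Lemma 3.

So (∗) applies. It gives $s=0$ and $g(t_j)\ne p_j$ for all $j\notin I$. Hence $[v:a]\in U$.

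**Step 2: every $f:C\to X$ in $M_{p,t}(X)$ is the comb of a tight map.** The pointed curve $C$ stabilizes to $(\mathbb P^1,t_1,\dots,t_m)$. So it consists of a component $C_0=\mathbb P^1$ with trees attached. Let $g=f|_{C_0}$ and $I=\{i:x_i\in C_0\}$, so that $I\subset I(g)$. For $j\notin I$, the point $x_j$ is the only marking on a tree $T_j$ attached at $t_j$. Any other tree is unmarked.

By stability, a connected contracted subcurve has at least three special points, counting its markings and the points where it meets the rest of $C$. So every tree has positive degree, and
$$\deg g\le m-(m-|I|)=|I|.$$

Suppose that $g$ is constant with value $p_i$. Then each of the $m-1$ trees $T_j$ with $j\ne i$ joins $p_i$ to $p_j$, so it has degree at least $2$ by Lemma 3. This is impossible because $2(m-1)>m$.

So (∗) applies: $g$ is tight and $I=I(g)$. By counting degrees, there are no unmarked trees and each $T_j$ has degree $1$. Thus $T_j$ has exactly one nonconstant component, which maps isomorphically onto a line.

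Since $g(t_j)\ne p_j$, no connected contracted subcurve of $T_j$ contains both $t_j$ and $x_j$. A maximal one would therefore have at most two special points: one of $t_j,x_j$, and its intersection with the nonconstant component. So $T_j$ has no contracted components, and $f$ is the comb of $g$.

**Step 3: conclusion.** By Lemmas 1 and 2 and Step 1, the map $Z\to M_{p,t}(X)$ is an open immersion. By Step 2 it is surjective, so it is an isomorphism.

Every nonconstant component of the comb of a tight map passes through some $p_i$, so it is free by (S1). Hence $M_{p,t}(X)=M^\circ_{p,t}(X)$, and (1) gives the last assertion. ∎

## 5. Proof of the theorem

Assume $e\ge1$. Then $r>m$, so Proposition 4 applies and identifies $M_{p,t}(X)$ with $Z$.

**The complete intersection.** The scheme $Z\subset\mathbb P^{n+m}$ is defined by $c+m\delta=n+m-e$ equations, so it is nonempty. By Proposition 4 it is smooth of pure dimension $e$. Hence the equations (3) form a regular sequence.

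In particular, the $mc$ linear equations $G^{F_k}_{i,1}=0$ are independent, and they define a linear subspace $\mathbb P^{n-m(c-1)}$. In this subspace $Z$ is the complete intersection of the remaining equations, which have the degrees stated in the theorem. By (S4), $Z$ is connected and is embedded by the complete linear system of $\mathcal O_Z(1)$.

**The map $\Phi$.** The image of the stable map $\iota[v:a]$ contains the points $p_i$ and the point $[v]=[\phi(\infty)]$. It lies in $\mathbb P(\Lambda+\mathbb Cv)$, so this is its span. It remains to prove that
$$v\notin\Lambda\quad\text{for every }[v:a]\in Z.\tag{4}$$
Indeed, (4) shows that the span is an $m$-plane and that $\Phi$ is the linear projection $[v:a]\mapsto[v\bmod\Lambda]$, whose centre misses $Z$. So $\Phi$ is a morphism and $\Phi^*\mathcal O(1)=\mathcal O_Z(1)$.

The choices of independent vectors $p_i$ on the cone over $X$ and of distinct numbers $t_i$ form an irreducible variety. The equations (3) depend regularly on these choices. Condition (4) says that they have no solution in $\mathbb P(\Lambda\oplus\mathbb C^m)\cong\mathbb P^{2m-1}$, and this is an open condition. So it suffices to find one choice for which (4) holds.

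By Bertini's theorem, there is a smooth linear section $Y=X\cap\mathbb P(W)$ of dimension $m-1$, with $\mathbb P(W)\cong\mathbb P^{m-1+c}$. It is a complete intersection of the same type as $X$, and its value of $e$ is
$$m-1-m(\delta-1)<0.$$
Choose $p\in Y^m$ and $t$ general. The equations (3) for $Y$ are the restrictions to $W\oplus\mathbb C^m$ of those for $X$. By Proposition 4 applied to $Y$, they have no nonzero solution. Since $\Lambda\subset W$, condition (4) holds for this choice. ∎

## 6. Remarks

**Cubic hypersurfaces.** Let $X$ be defined by $T(x,x,x)=0$, where $T$ is symmetric and trilinear. Put $w_i=v+\sum_{j\ne i}a_jp_j/(t_i-t_j)$. The equations (3) are $T(v,v,v)=0$ and, for $i=1,\dots,m$,
$$T(p_i,p_i,w_i)=0,\qquad T(p_i,w_i,w_i)=a_i\sum_{j\ne i}\frac{a_j\,T(p_i,p_i,p_j)}{(t_i-t_j)^2}.$$

**Sharpness.** In the setting of Proposition 4, the fibre is empty if $e<0$. If $e=0$, Bézout's theorem applied to (3) shows that it consists of
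$$\prod_{k=1}^c d_k\,\bigl((d_k-1)!\bigr)^m$$
reduced points. This is at least $2^N>N+1$, where $N=n-m(c-1)\ge2$ is the number of nonlinear equations. So the fibre is disconnected, and its embedding in $\mathbb P^N$ is not given by a complete linear system. The number agrees with Beauville's count of twisted cubics when $m=3$ [B], and with the virtual count of Buch and Pandharipande for hypersurfaces [BP, Theorem 1.5].
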